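\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mf}{\mathcal{M}^{s}_{flat}}
\newcommand{\MB}{\mathcal{M}^{s}_{Bflat}}
\newcommand{\Af}{\mathcal{A}^{s}_{flat}}
\newcommand{\AB}{\mathcal{A}^{s}_{Bflat}}
\newcommand{\tM}{\widetilde{M}}

\begin{document}

\title[Basic structures of flat bundles on Sasakian manifolds]
{An elementary proof of the decomposition of moduli spaces of flat bundles
on Sasakian manifolds by basic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
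Kasuya proved that basic structures divide the moduli space of simple flat
$SL_r(\C)$-bundles on a compact Sasakian manifold into finitely many open and
closed pieces. We prove this by writing down an isomorphism between the basic
bundles of any two nearby irreducible representations. No harmonic metrics,
Hodge theory or formality are needed, and the Reeb field may be replaced by
any Killing field.
\end{abstract}

\maketitle

\section{Introduction}

The non-abelian Hodge correspondence of Biswas and Kasuya \cite{BK1,BK2}
relates flat bundles on a compact Sasakian manifold to basic Higgs bundles.
Both kinds of object carry a basic structure, that is, a covariant derivative
along the Reeb field. To pass from the correspondence to moduli spaces, one
has to know how this structure varies with the flat bundle. Kasuya answered
this question in \cite{Ka2}. The aim of this paper is to give an elementary
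proof of his answer.

Let $M$ be a compact connected Sasakian manifold of dimension $2n+1\ge 3$ with
Reeb field $\xi$. Write $\Mf(SL_r)$ for the moduli space of simple flat
bundles of rank $r$ with trivial determinant. For such a bundle $(E,D)$, write
$\MB(E,D_\xi)$ for the moduli space of those whose basic structure is $D_\xi$.
The definitions are recalled in Section \ref{sec:moduli}.

\begin{theorem}[{\cite[Theorem 1.1]{Ka2}}]\label{main}
Each $\MB(E,D_\xi)$ is an open and closed subspace of $\Mf(SL_r)$. Only
finitely many isomorphism classes of basic bundles $(E,D_\xi)$ arise from
points of $\Mf(SL_r)$, and, with one term for each class,
\[
\Mf(SL_r)=\bigsqcup_{(E,D_\xi)}\MB(E,D_\xi).
\]
\end{theorem}

Our proof also gives the following consequence, in which the determinant is
arbitrary.

\begin{corollary}[{\cite[Corollary 1.2]{Ka2}}]\label{semisimple}
Up to isomorphism, the semi-simple flat bundles of rank $r$ on $M$ have only
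finitely many underlying basic bundles.
\end{corollary}

Kasuya shows moreover that the inclusions in Theorem \ref{main} respect the
analytic structures. We recover this refinement by a short computation, which
is not needed for Theorem \ref{main}.

\begin{theorem}[{\cite[Theorem 3.2]{Ka2}}]\label{analytic}
The inclusion of $\MB(E,D_\xi)$ in $\Mf(SL_r)$ is an open embedding of
possibly non-reduced complex analytic spaces.
\end{theorem}

The only earlier proof we know is the one in \cite{Ka2}, to which the recent
paper \cite{Ka3} also refers. It starts from Corlette's harmonic metric
\cite{Co} and the theorem that this metric is basic and pluriharmonic
\cite{BK1}. It then uses the almost-formality theorem of \cite{Ka1}, which
rests on transverse Hodge theory, to compare the basic and the full de Rham
complex. Finally, the Goldman--Millson theorem \cite{GM} identifies the two
Kuranishi spaces, and openness follows.

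We replace these steps by one formula. The closure of the Reeb flow is a torus,
and its loops define a central subgroup $Z$ of $\Gamma=\pi_1M$. By Schur's
lemma, nearby irreducible representations $\rho_0,\rho:\Gamma\to SL_r(\C)$
agree on $Z$. A Reeb-invariant partition of unity on the universal cover then
gives
\[
u_\rho(x)=\sum_{\gamma\in\Gamma/Z}\psi(\gamma^{-1}x)\,
\rho(\gamma)\rho_0(\gamma)^{-1},
\]
and this is an isomorphism between the two basic bundles. Apart from linear
algebra and the monodromy description of flat bundles, the proof of Theorem
\ref{main} uses two classical facts: the isometry group of $M$ is a compact Lie
group, and a semi-algebraic set has finitely many connected components. The
proofs of both theorems apply to any Killing field on a compact connected
Riemannian manifold.

The tools have precedents. Lifting a torus action to a covering is standard in
the theory of transformation groups \cite[Chapter I, \S9]{Br}. The formula for
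$u_\rho$ combines the familiar identification of bundles with nearby
monodromy, in the spirit of Weil \cite{We}, with the averaging behind the
rigidity of compact group actions \cite{PS}. For quasi-regular Sasakian
manifolds, monodromy along the Reeb orbits appears in \cite{BK2}, and
\cite[Example 4.5]{Ka2} uses it to tell two pieces apart. Bundles equivariant
under the closure of the Reeb flow are studied in \cite{Ha}, in connection with
slope stability.

\section{Flat bundles on compact Sasakian manifolds}

\subsection{Sasakian manifolds}

Let $\eta$ be the contact form and $g_\eta$ the Sasakian metric. The Reeb field
$\xi$ is a Killing field of $g_\eta$ (see \cite{BG}). By the Myers--Steenrod
theorem, the isometry group of a compact Riemannian manifold is a compact Lie
group acting smoothly (see \cite[Chapter II, \S1]{Ko}). The closure of the
flow of $\xi$ in this group is compact, connected and abelian. So it is a torus
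$T=\mathfrak t/\Lambda$, where $\mathfrak t\ni\xi$ is its Lie algebra and
$\Lambda$ is a lattice.

Let $\tM\to M$ be the universal cover, with deck group $\Gamma$. The vector
fields in $\mathfrak t$ lift to complete, commuting, $\Gamma$-invariant vector
fields on $\tM$, denoted by the same letters. Their flows define an action of
the additive group $\mathfrak t$ on $\tM$ which commutes with $\Gamma$. An
element of $\Lambda$ covers the identity of $M$, so it acts as a deck
transformation. The image $Z$ of $\Lambda\to\Gamma$ is therefore a
\emph{finitely generated central subgroup} of $\Gamma$.

\begin{lemma}\label{partition}
There is a smooth $Z$-invariant function $\psi\ge0$ on $\tM$ such that
\[
\xi\psi=0,\qquad \sum_{\gamma\in\Gamma/Z}\psi(\gamma^{-1}x)=1,
\]
and on each compact set all but finitely many terms of the sum vanish.
\end{lemma}

\begin{proof}
The manifold $N=\tM/Z$ is a Galois covering of $M$ with group $\Gamma/Z$, and
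the action of $\mathfrak t$ descends to an action of $T$ on $N$. As $M$ is
compact, there is a compactly supported smooth function $f_0\ge0$ on $N$ which
is positive somewhere on each fibre of $N\to M$. Let $f$ be its average over
the compact group $T$. Then $f$ has compact support, is positive wherever $f_0$
is, and satisfies $\xi f=0$. The deck action is properly discontinuous, so
$S(x)=\sum_{\gamma\in\Gamma/Z}f(\gamma^{-1}x)$ is a finite sum on each compact
set. The function $S$ is smooth, positive and $\Gamma/Z$-invariant, and
$\xi S=0$. Let $\psi$ be the pull-back of $f/S$ to $\tM$.
\end{proof}

\subsection{Basic bundles}

A \emph{basic structure} on a complex vector bundle $E$ is a linear operator
$\nabla_\xi$ on its sections with $\nabla_\xi(fs)=(\xi f)s+f\nabla_\xi s$. An
isomorphism of basic bundles is a bundle isomorphism which intertwines these
operators. Every connection $D$ induces a basic structure $D_\xi$. A flat
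bundle is \emph{simple} if its monodromy is irreducible, and \emph{semi-simple}
if it is a direct sum of simple ones.

Except in Corollary \ref{semisimple}, all bundles have structure group
$SL_r(\C)$. Thus $\det E$ is trivialized, and connections and isomorphisms
respect the trivialization (see also Remark \ref{convention}). We write
$\End_0(E)$ for the bundle of trace-free endomorphisms, and we give spaces of
forms and connections the $C^\infty$ topology.

Choosing $k$ generators of $\Gamma$ makes $\operatorname{Hom}(\Gamma,SL_r(\C))$
an algebraic subset of $SL_r(\C)^k$. Let $R^s$ be the subset of irreducible
representations, with the Euclidean topology. For $\rho\in R^s$, let $E_\rho$
be the bundle whose sections are the maps $s:\tM\to\C^r$ with
$s(\delta x)=\rho(\delta)s(x)$ for all $\delta\in\Gamma$. The exterior
derivative $d$ is a flat connection on $E_\rho$, and every simple flat bundle
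is isomorphic to some $(E_\rho,d)$. A bundle map $E_{\rho_0}\to E_\rho$ is a
matrix-valued function $u$ on $\tM$ with
\begin{equation}\label{equivariance}
u(\delta x)=\rho(\delta)\,u(x)\,\rho_0(\delta)^{-1}\qquad(\delta\in\Gamma).
\end{equation}
It intertwines the basic structures exactly when $\xi u=0$.

The next proposition is the main step.

\begin{proposition}\label{key}
Let $\rho_0\in R^s$ and $(E,D)=(E_{\rho_0},d)$. There are an open neighbourhood
$U$ of $\rho_0$ in $R^s$ and a continuous map
$U\ni\rho\mapsto\omega_\rho\in A^1(M,\End_0(E))$ such that
\[
\omega_{\rho_0}=0,\qquad \iota_\xi\omega_\rho=0,\qquad
(E,D+\omega_\rho)\cong(E_\rho,d).
\]
\end{proposition}

\begin{proof}
Let $z\in Z$ and $\rho\in R^s$. Since $z$ is central, Schur's lemma shows that
$\rho(z)$ is a scalar. This scalar is an $r$-th root of unity, so it is a
locally constant function of $\rho$. As $Z$ is finitely generated, we can
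choose $U$ so that $\rho|_Z=\rho_0|_Z$ for all $\rho\in U$. Then
$\rho(\gamma)\rho_0(\gamma)^{-1}$ depends only on the coset $\gamma Z$, and we
can define
\begin{equation}\label{formula}
u_\rho(x)=\sum_{\gamma\in\Gamma/Z}\psi(\gamma^{-1}x)\,
\rho(\gamma)\rho_0(\gamma)^{-1}.
\end{equation}
Replacing $\gamma$ by $\delta\gamma$ in the sum for $u_\rho(\delta x)$ gives
\eqref{equivariance}. Lemma \ref{partition} gives $\xi u_\rho=0$ and
$u_{\rho_0}=I$.

Choose a relatively compact open set $K\subset\tM$ with $\Gamma K=\tM$. On $K$
the sum \eqref{formula} runs over a fixed finite set. Hence $u_\rho$ and each
of its derivatives depend continuously on $\rho$, uniformly on $K$. The
function $\det u_\rho$ is $\Gamma$-invariant by \eqref{equivariance}, so after
shrinking $U$ we have $|\det u_\rho-1|<1$ on all of $\tM$. Using the principal
branch of the root, put
\[
g_\rho=(\det u_\rho)^{-1/r}\,u_\rho .
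\]
This is an isomorphism $E\to E_\rho$ of determinant $1$, with $\xi g_\rho=0$
and $g_{\rho_0}=I$. It pulls the connection $d$ back to $D+\omega_\rho$, where
$\omega_\rho=g_\rho^{-1}dg_\rho$. These forms have the required properties.
\end{proof}

\section{Moduli spaces}\label{sec:moduli}

\subsection{Moduli spaces of flat connections}

Let $\Af(E)$ be the space of simple flat connections on $E$, and let $SL(E)$ be
the gauge group. Give
\[
\Mf(E)=\Af(E)/SL(E)
\]
the quotient topology. The space $\Mf(SL_r)$ is the disjoint union of the
spaces $\Mf(E)$ over the isomorphism classes of smooth bundles $E$.

Monodromy is a bijection $\Mf(SL_r)\to R^s/SL_r(\C)$. It is continuous, since
parallel transport depends continuously on the connection. Its inverse is
continuous by Proposition \ref{key}. Thus
\[
q:R^s\to\Mf(SL_r),\qquad \rho\mapsto[E_\rho,d],
\]
is the quotient map of a group action. In particular, $q$ is continuous,
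surjective and open.

\begin{lemma}\label{components}
The spaces $R^s$ and $\Mf(SL_r)$ have finitely many connected components.
\end{lemma}

\begin{proof}
By Burnside's theorem, $\rho$ is reducible exactly when any $r^2$ of the
matrices $\rho(\gamma)$ are linearly dependent. This is a system of polynomial
equations. So $R^s$ is a difference of two algebraic sets, hence
semi-algebraic. A semi-algebraic set has finitely many connected components
\cite[Theorem 2.4.5]{BCR}, and the same then holds for its continuous image
under $q$.
\end{proof}

\subsection{Moduli spaces with fixed basic structures}

Let $D\in\Af(E)$. A form $\omega$ with values in $\End_0(E)$ is \emph{basic}
if $\iota_\xi\omega=\iota_\xi D\omega=0$. Contracting the flatness equation
$D\omega+\omega\wedge\omega=0$ of a connection $D+\omega$ with $\xi$ gives
\begin{equation}\label{contract}
\iota_\xi D\omega=[\omega,\iota_\xi\omega].
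\end{equation}
So if $D+\omega$ is flat, then $\omega$ is basic as soon as
$\iota_\xi\omega=0$. The space of simple flat connections $D+\omega$ with
$\omega$ basic is therefore
\[
\AB(E,D_\xi)=\{D'\in\Af(E)\mid D'_\xi=D_\xi\}.
\]
Let $SL_B(E)\subset SL(E)$ be the subgroup commuting with $D_\xi$, and give
\[
\MB(E,D_\xi)=\AB(E,D_\xi)/SL_B(E)
\]
the quotient topology.

\begin{theorem}\label{open}
The map $j:\MB(E,D_\xi)\to\Mf(E)$, $[D']\mapsto[D']$, is a homeomorphism onto
an open subset.
\end{theorem}

\begin{proof}
The map is continuous by the definition of the topologies. If
$D',D''\in\AB(E,D_\xi)$ and $D''=g^{-1}D'g$ with $g\in SL(E)$, then
$D_\xi=g^{-1}D_\xi g$. So $g\in SL_B(E)$, and $j$ is injective.

Let $V\subset\AB(E,D_\xi)$ be open and let $D'\in V$. Identify $(E,D')$ with
some $(E_{\rho_0},d)$ and apply Proposition \ref{key}. The connections
$D'+\omega_\rho$ lie in $\AB(E,D_\xi)$, and they lie in $V$ for all $\rho$ in
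an open neighbourhood $U'$ of $\rho_0$. Hence the image of $V$ in $\Mf(E)$
contains $q(U')$, which is an open neighbourhood of $[D']$. Thus $j$ is open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A simple flat bundle $(E',D')$ represents a point of the image of
$\MB(E,D_\xi)$ if and only if $(E',D'_\xi)\cong(E,D_\xi)$. Indeed, an
isomorphism of flat bundles is one of basic bundles, and conversely an
isomorphism of basic bundles $E\to E'$ pulls $D'$ back into $\AB(E,D_\xi)$. So
these images form a partition of $\Mf(SL_r)$, indexed by the isomorphism
classes of basic bundles that occur. Each piece is open by Theorem \ref{open}.
It is also closed, because its complement is the union of the other pieces. By
Lemma \ref{components}, there are finitely many pieces.
\end{proof}

\begin{remark}\label{convention}
One may also allow isomorphisms that ignore the trivializations of the
determinants. This does not change $\Mf(SL_r)$, since an isomorphism of flat
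bundles has constant determinant and can be rescaled. For basic bundles it can
only merge isomorphism classes. The corresponding loci are unions of the pieces
above, so they too are open, closed and finite in number.
\end{remark}

The contact form enters only in the next proof.

\begin{proof}[Proof of Corollary \ref{semisimple}]
We first show that $Z$ has finite image in $H_1(M,\Z)$. Let $\alpha$ be a
closed real $1$-form with integer periods. Averaging over $T$ does not change
the periods, so we may take $\alpha$ to be $T$-invariant. For
$X\in\mathfrak t$, the function $\alpha(X)$ is then constant by Cartan's
formula. For $X\in\Lambda$, it is the period of $\alpha$ on the corresponding
element of $Z$. Hence $X\mapsto e^{2\pi i\alpha(X)}$ defines a character of
$T$. By Stokes' theorem,
\[
\alpha(\xi)\int_M\eta\wedge(d\eta)^n=\int_M\alpha\wedge(d\eta)^n=0 .
\]
So this character is trivial on the Reeb flow, which is dense in $T$. It
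follows that $\alpha(X)=0$ for all $X\in\mathfrak t$. Thus every homomorphism
$\Gamma\to\Z$ vanishes on $Z$, and the image of $Z$ in $H_1(M,\Z)$ has some
finite order $m$.

Now let $\rho:\Gamma\to GL_l(\C)$ be irreducible and $z\in Z$. Then $\rho(z)$
is a scalar and $\det\rho(z)^m=1$, so $\rho(z)^{lm}=I$. Again $\rho|_Z$ is
locally constant in $\rho$. For $\rho$ near $\rho_0$, the map \eqref{formula}
is therefore defined and invertible on $K$. By \eqref{equivariance} it is
invertible everywhere, so it is an isomorphism of basic bundles. The
irreducible representations in $GL_l(\C)$ form finitely many connected
components, by the proof of Lemma \ref{components}. Hence they give finitely
many basic bundles up to isomorphism. Taking direct sums, with $l\le r$,
completes the proof.
\end{proof}

\subsection{Analytic structures}

We recall the analytic structures to which Theorem \ref{analytic} refers
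\cite[\S\S3.1--3.2]{Ka2}. Let $(E,D)=(E_\rho,d)$ be simple, and fix a
Hermitian metric $h$ on $E$ which is basic, that is, $D_\xi h=0$. The argument
below works for every such metric, including the one chosen in \cite{Ka2}.
Since $\rho(Z)$ consists of scalars of modulus one, an explicit choice is
\[
h_x(v,v)=\sum_{\gamma\in\Gamma/Z}\psi(\gamma^{-1}x)\,|\rho(\gamma)^{-1}v|^2 .
\]
Write $A^p=A^p(M,\End_0(E))$, and let $A^p_B\subset A^p$ be the basic forms.
Let $D^*$ and $D^\star$ be the formal adjoints of $D$ on $A^\bullet$ and on
$A_B^\bullet$, for the $L^2$-product given by $g_\eta$ and $h$. The charts of
$\Mf(E)$ and $\MB(E,D_\xi)$ at $[D]$ are the maps $\omega\mapsto[D+\omega]$ on
the germs at $0$ of the Kuranishi spaces
\begin{align*}
Kur&=\{\omega\in A^1\mid D\omega+\omega\wedge\omega=0,\ D^*\omega=0\},\\
Kur_B&=\{\omega\in A^1_B\mid D\omega+\omega\wedge\omega=0,\ D^\star\omega=0\}.
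\end{align*}
These germs are finite-dimensional, possibly non-reduced analytic spaces. They
are formed in Sobolev completions of high order, where the computation below is
equally valid.

\begin{proof}[Proof of Theorem \ref{analytic}]
Any point of $\AB(E,D_\xi)$ can serve as the base point $D$. By Theorem
\ref{open}, it is therefore enough to show that the germs $Kur_B$ and $Kur$ are
equal.

The Lie derivative $L=D\iota_\xi+\iota_\xi D$ commutes with $D$. It is
skew-adjoint, because parallel transport along the Reeb flow preserves $g_\eta$
and $h$. So it also commutes with $D^*$. In particular $D^*A^1_B\subset A^0_B$,
which gives $D^\star=D^*$ on $A^1_B$. Thus $Kur_B$ is the analytic subspace of
$Kur$ defined by $\iota_\xi\omega=\iota_\xi D\omega=0$.

Let $\mathfrak m$ be the maximal ideal of the local ring of $Kur$ at $0$. By
Krull's theorem $\bigcap_k\mathfrak m^k=0$, so it suffices to check these two
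equations modulo $\mathfrak m^k$ for each $k$. Modulo $\mathfrak m^k$, the
tautological form on $Kur$ is an element
$\omega\in A^1\otimes(\mathfrak m/\mathfrak m^k)$ with
$D\omega+\omega\wedge\omega=0$ and $D^*\omega=0$. Put $f=\iota_\xi\omega$. By
\eqref{contract}, $L\omega=Df+[\omega,f]$. Since $D^*L\omega=LD^*\omega=0$, we
obtain
\begin{equation}\label{identity}
D^*Df=-D^*[\omega,f].
\end{equation}
The operator $D^*D$ is injective on $A^0$: an element of its kernel is parallel
by integration by parts, hence scalar by Schur's lemma, and it is trace-free.
If $f\equiv0$ modulo $\mathfrak m^i$ with $i<k$, then the right side of
\eqref{identity} vanishes modulo $\mathfrak m^{i+1}$, and by injectivity so
does $f$. By induction $f=0$, and then $\iota_\xi D\omega=0$ by
\eqref{contract}.
\end{proof}

\end{document}
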